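\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ml}{\mathrm{ML}}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Lecuona's slice-ribbon theorem]{A short proof of Lecuona's slice-ribbon theorem for Montesinos knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10}
\keywords{Montesinos links, ribbon surfaces, rational homology balls, lattice embeddings}

\begin{abstract}
We give a short proof of Lecuona's theorem on the slice-ribbon conjecture for Montesinos knots. It starts from Donaldson's theorem, assumes no classification of lattice embeddings, and covers Lisca's case of $2$-bridge knots as well.
\end{abstract}
\maketitle
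\tableofcontents

\section{Introduction}\label{s:int}

In 1962 Fox \cite{Fo} asked whether every slice knot is ribbon. A knot in $S^3$ is \textbf{slice} when it is the boundary of a smooth disc in $D^4$, and \textbf{ribbon} when it is the boundary of a disc immersed in $S^3$ with ribbon singularities only. The answer is positive for $2$-bridge knots by work of Lisca \cite{Li1}, for three-stranded pretzel knots with odd parameters by work of Greene and Jabuka \cite{GJ}, and for a large family of Montesinos knots by work of Lecuona \cite{Le1}. This paper gives a short proof of the last result.

Let $\Gamma$ be a linear or three-legged star-shaped graph whose vertices $v$ have integer weights $-a_v$. Plumbing twisted bands along $\Gamma$ gives a surface bounded by a Montesinos link $\Ml_\Gamma$. Plumbing disc bundles over spheres gives a $4$-manifold $M_\Gamma$, whose boundary $Y_\Gamma$ is the double branched cover of $\Ml_\Gamma$. Put $I(\Gamma):=\sum_v(a_v-3)$. We consider two families of graphs with $a_v\geq2$ for all $v$:
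\begin{itemize}
\item Lecuona's family $\wp$ of three-legged graphs with $a_v\ge3$ at the central vertex and $I(\Gamma)<-1$;
\item the family $\cL$ of linear graphs with at least two vertices and $I(\Gamma)<0$.
\end{itemize}
Surfaces are compact and have no closed components. They may be disconnected or nonorientable.

\begin{thm}\label{t:main}
Let $\Gamma\in\wp\cup\cL$. Then $Y_\Gamma$ bounds a rational homology ball if and only if $\Ml_\Gamma$ is the boundary of a ribbon immersed surface $\Sigma\looparrowright S^3$ with $\chi(\Sigma)=1$.
\end{thm}

For $\wp$ this is the main theorem of \cite{Le1}. For $\cL$ it is due to Lisca \cite{Li1}. The first case needs the second, and we prove both.

\begin{cor}
If $\Gamma\in\wp\cup\cL$ and $\Ml_\Gamma$ is a slice knot, then it is ribbon.
\end{cor}
\begin{proof}
The double cover of $D^4$ branched over a slice disc is a rational homology ball. The surface given by Theorem~\ref{t:main} has one boundary component, so it is a disc.
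\end{proof}

As in \cite{Li1,Le1}, the starting point is Donaldson's theorem. It factors the negative of the intersection matrix of $M_\Gamma$ as $Q=AA^T$, with $A$ a square integer matrix. Those papers study the rows of $A$ by an induction which passes through disconnected graphs and has to control their ``bad components''. In \cite{Le1} this takes four sections, and it relies on the analysis in \cite{Li1,Li2}.

We study the \emph{columns} of $A$, which are orthonormal with respect to $Q^{-1}$. The entries of $Q^{-1}$ are positive and decrease along the tree, so very few columns can have square less than $3$. A count then shows that, with a handful of exceptions, the nonzero entries of a column are $1,1,-1$. We view such columns as triangles. The off-diagonal entries of $Q$ glue the triangles into strips, and $\Gamma$ can be read off from the strips. Apart from the graphs with complementary legs, only two families remain. One band move, proved by the Euclidean algorithm, yields all the ribbon surfaces.

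Several ingredients come from earlier work. The use of Donaldson's theorem, the quantity $I$ and the count \eqref{e:I} are Lisca's \cite{Li1}. The reduction along complementary legs, and the idea of letting a column of $A$ locate the band, are Lecuona's \cite{Le1,Le2}. Identities \eqref{e:nu} and \eqref{e:val} come from pairing with the sum of the vertices, the ``Wu element'' used in \cite{Li3,Si}. Closest in spirit to Section~\ref{s:pot} is the work of Issa and McCoy \cite{IM}. They use what amounts to the inequality $c\cdot Q^{-1}c\le1$ for a single column $c$ to avoid \cite{Li2} in the study of Seifert spaces with Euler number zero. The electrical language for tangles is that of Goldman and Kauffman \cite{GK1}, and the inductive step in Lemma~\ref{l:band} is essentially the untongue move of \cite{Ts}.

Section~\ref{s:cand} fixes the notation and states the list of candidates, Theorem~\ref{t:list}. Section~\ref{s:rib} builds the ribbon surfaces and deduces Theorem~\ref{t:main}. Sections~\ref{s:pot} to~\ref{s:proof} prove Theorem~\ref{t:list}.

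\section{The candidates}\label{s:cand}

\noindent\textbf{Branches and legs. }
Let $\Gamma\in\wp\cup\cL$ have $n$ vertices and $\ell\in\{2,3\}$ leaves, and let $d_v$ be the valence of $v$. Our hypotheses say that
\[
a_v\geq\max(2,d_v)\quad\text{for all }v,\qquad I(\Gamma)\leq1-\ell .
\]
The trivalent vertex, when there is one, is the \textbf{center}. We regard vectors as functions on the vertices, with the usual dot product, and write $\delta_v$ for the indicator function of $v$. The intersection matrix of $M_\Gamma$ is $-Q$, where
\[
(Qf)(v)=a_vf(v)-\sum_{v'\text{ adjacent to }v}f(v').
\]
Since $f\cdot Qf=\sum_{\text{edges }vv'}(f(v)-f(v'))^2+\sum_v(a_v-d_v)f(v)^2$, the matrix $Q$ is positive definite.

A \textbf{branch} at $v$ is a component $C$ of $\Gamma-v$. It is a \textbf{leg} at $v$ if it does not contain the center. If $v'$ is the vertex of $C$ adjacent to $v$, the \textbf{ratio} of $C$ is defined recursively by
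\[
\theta(C):=\Bigl(a_{v'}-\sum\theta(C')\Bigr)^{-1},
\]
where $C'$ runs over the branches at $v'$ not containing $v$. By induction,
\[
0<\theta(C)<1 .
\]
For a leg, $1/\theta$ is the usual negative continued fraction of its \textbf{string}, that is, of its sequence of numbers $a_v$. So each rational number in $(0,1)$ is the ratio of exactly one string with entries $\geq2$.

Two legs at the same vertex are \textbf{complementary} if their ratios add up to $1$. We use this term for linear graphs too. By Riemenschneider's point rule \cite{Ri}, the sum of $a_v-3$ over two complementary legs is $-2$.

\medskip
\noindent\textbf{Signed graphs and Montesinos links. }
A graph in $S^2$ with edges signed $\pm1$ represents a link. Take a disc for each vertex and a half-twisted band for each edge, twisted according to the sign, and take the boundary. Adding an edge is a band move, and an isolated vertex is a split unknot. The following operations are Reidemeister moves \cite{GK1}.
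\begin{itemize}
\item[(R2)] Delete two edges of opposite signs which bound a face.
\item[(R3)] Replace a trivalent vertex, whose edges do not all have the same sign, by a triangle on its neighbors. The side opposite to the neighbor $x$ gets minus the sign of the old edge ending at $x$.
\end{itemize}

A \textbf{rational network} between two vertices is built from one edge by repeatedly adding an edge in series or in parallel. Its \textbf{conductance} lies in $\Q\cup\{\infty\}$. That of an edge is its sign, conductances add in parallel, and their inverses add in series. These networks represent rational tangles, and the conductance is Conway's fraction. By Conway's theorem \cite{Co,GK2}, rational tangles with equal fractions are isotopic relative to their ends, so we may specify a rational network by its conductance alone. The graph consisting of two rational networks $\xi,-\xi\in\Q$ in parallel represents a $2$-bridge link of determinant zero, that is, the $2$-component unlink.

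Let $G_\Gamma$ be obtained from $\Gamma$ by adding a vertex $*$, joined to each $v$ by $a_v-d_v$ edges, with all edges positive. A \textbf{spoke} at $v$ is a rational network between $v$ and $*$. By induction on length, the edges of $G_\Gamma$ meeting a leg at $v$ of ratio $\theta$ form a spoke of conductance $1-\theta$. Thus $G_\Gamma$ gives the standard diagram of $\Ml_\Gamma$ as a cyclic sum of crossings and at most three rational tangles \cite[Chapter 12]{BZ}. (This holds up to mirror image, which is irrelevant here.) The planar embedding of $G_\Gamma$ does not matter: crossings move past rational tangles by flypes, and the two cyclic orders of three rational tangles differ by a rotation.

\medskip
\noindent\textbf{The list. }
Let $\xi>0$ be rational. To \textbf{attach} $\xi$ at a vertex $v$ of a weighted tree is to increase $a_v$ by $\lceil\xi\rceil$ and, if $\xi\notin\Z$, to add a leg at $v$ of ratio $\lceil\xi\rceil-\xi$. In the signed graph this adds a spoke $\xi$ at $v$. To \textbf{decorate} a pair $(v,v')$ by $\xi$ is to attach $\xi$ at $v$ and $1/\xi$ at $v'$.

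\begin{thm}\label{t:list}
Suppose that $\Gamma\in\wp\cup\cL$ has no complementary legs and that $Q=AA^T$ for a square integer matrix $A$. Then one of the following holds, for some positive rational numbers $\rho,\sigma,\tau$.
\begin{itemize}
\item[(A)] $\Gamma$ is obtained from the chain $v_1,v_2,v_3,v_4$ with string $(1,1,1,1)$ by decorating $(v_1,v_3)$ by $\rho$, $(v_2,v_4)$ by $\sigma$, and $(v_1,v_4)$ by $\tau$.
\item[(B)] $\Gamma$ is linear and is obtained from a chain $v_1,\dots,v_{m+2}$ with string $(m,1,2,\dots,2)$, $m\geq2$, by decorating $(v_2,p)$ by $\rho$ and $(v_3,v_{m+2})$ by $\tau$. Here $p\in\{v_4,v_{m+2}\}$ and $\rho$ is an integer.
\end{itemize}
\end{thm}

An example to keep in mind is the string $(3,2,2,3)$, which is (A) with $\rho=\sigma=\tau=1$. For the columns of $A$ one can take
\[
\delta_{v_1}-\delta_{v_3},\qquad\delta_{v_2}-\delta_{v_4},\qquad\delta_{v_1}+\delta_{v_4},\qquad\delta_{v_1}+\delta_{v_3}-\delta_{v_2}-\delta_{v_4}.
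\]
The general member of (A) arises by inserting strips of triangles between the first three columns and the last one.

\section{Existence of ribbon surfaces}\label{s:rib}

Call a link \textbf{$\chi$-ribbon} if it bounds a ribbon immersed surface of Euler characteristic $1$. If $j$ band moves turn a link into the split union of a $\chi$-ribbon link and $j$ unknots, then the original link is $\chi$-ribbon. All our bands come from the next lemma.

\begin{lem}\label{l:band}
Suppose that a signed graph has spokes $\xi$ at $x$ and $1/\xi$ at $y\neq x$ which are consecutive around $*$, and let $\varepsilon=\pm1$. Then one band move replaces each of the two spokes by an edge of sign $\varepsilon$ and adds an edge $xy$ of sign $-\varepsilon$, the three edges bounding a face.
\end{lem}
\begin{proof}
For $\xi=\varepsilon$ we just add an edge. The statement is symmetric under $\xi\mapsto1/\xi$. By the Euclidean algorithm it is therefore enough to pass from $\xi$ to $\xi+\eta$, where $\eta=\pm1$.

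Draw the spoke $\xi+\eta$ as a spoke $\xi$ with a parallel edge of sign $\eta$ on the side away from $y$. Draw the spoke $1/(\xi+\eta)$ as an edge $yy'$ of sign $\eta$ followed by a spoke $1/\xi$ at $y'$. After the band move for $\xi$, the vertex $y'$ is joined to $y,*,x$ with signs $\eta,\varepsilon,-\varepsilon$. Move (R3) replaces it by edges $x*$, $xy$, $y*$ of signs $-\eta,-\varepsilon,\varepsilon$. There are now three consecutive edges $x*$, of signs $\eta,\varepsilon,-\eta$, and (R2) leaves one of sign $\varepsilon$.
\end{proof}

\subsection{Links with complementary legs}

\begin{lem}\label{l:sum}
Suppose that two spokes at $v$ lie side by side and that their conductances add up to $1$. Then one band move replaces them by a positive edge and an isolated vertex.
\end{lem}
\begin{proof}
Write the conductances as $\xi/(\xi+1)$ and $1/(\xi+1)$. Draw the spokes as positive edges $vx$ and $vy$, followed by spokes $\xi$ at $x$ and $1/\xi$ at $y$. Apply Lemma~\ref{l:band} with $\varepsilon=1$, and then (R3) at $x$. This creates a positive edge $v*$ and negative edges $vy$ and $y*$. The last two cancel the positive edges at $y$.
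\end{proof}

\begin{lem}\label{l:compl}
Suppose that $\Gamma$ has two complementary legs at $v$. Let $\Gamma'$ be obtained by deleting them and lowering $a_v$ by $1$, so that $I(\Gamma')=I(\Gamma)+1$. If $Y_\Gamma$ bounds a rational homology ball, so does $Y_{\Gamma'}$. If $\Ml_{\Gamma'}$ is $\chi$-ribbon, so is $\Ml_\Gamma$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:sum}, one band move turns $\Ml_\Gamma$ into the split union of $\Ml_{\Gamma'}$ and an unknot. This proves the last claim. It also gives a cobordism from $\Ml_{\Gamma'}$ to $\Ml_\Gamma$ with one birth and one saddle. Its double branched cover is a cobordism from $Y_{\Gamma'}$ to $Y_\Gamma$ with one $1$-handle and one $2$-handle. Both ends are rational homology spheres, so the handles cancel rationally and this is a rational homology cobordism.
\end{proof}

\subsection{Links without complementary legs}

\begin{lem}\label{l:AB}
If $\Gamma$ is as in \textup{(A)} or \textup{(B)} of Theorem~\ref{t:list}, then $\Ml_\Gamma$ is $\chi$-ribbon.
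\end{lem}
\begin{proof}
Draw the chain horizontally, with $*$ at infinity and vertical spokes.

(A) Above the chain put, from left to right, $\rho$ at $v_1$, then $1/\rho$ and $-1$ at $v_3$, then $1/\tau$ at $v_4$. Below it put $\tau$ at $v_1$, $\sigma-1$ at $v_2$ and $1/\sigma$ at $v_4$. This graph represents $\Ml_\Gamma$.

Apply Lemma~\ref{l:band} to $\rho$ and $1/\rho$ with $\varepsilon=1$. The two edges $v_3*$ cancel. Move (R3) at $v_3$ gives a positive edge $v_2v_4$ and negative edges $v_1v_4$ and $v_1v_2$, and the two edges $v_1v_2$ cancel. Now $v_1$ has a spoke $\tau+1$ in series with a negative edge to $v_4$, and $v_2$ has a spoke $\sigma-1$ in series with a positive edge to $v_4$. So the graph consists of four spokes at $v_4$, in the cyclic order
\[
1/\tau,\qquad-1-1/\tau,\qquad1-1/\sigma,\qquad1/\sigma .
\]
Lemma~\ref{l:sum}, applied to the last two, leaves spokes $1/\tau$ and $-1/\tau$ and an isolated vertex. Thus two band moves give the $3$-component unlink.

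(B) Above the chain put $\tau$ at $v_3$, and then $1/\tau$ and $1$ at $v_{m+2}$. Below it put $m-1$ at $v_1$, $\rho-1$ at $v_2$ and $1/\rho$ at $p$. Apply Lemma~\ref{l:band} to $\tau$ and $1/\tau$ with $\varepsilon=-1$, and cancel the two edges above $v_{m+2}$.

The vertices $v_3,\dots,v_{m+2}$ now form a cycle of $m$ positive edges, on which $p$ is adjacent to $v_3$. The spoke $1/\rho$ consists of $\rho$ edges in series. Together with the cycle it forms a spoke at $v_3$ of conductance $1/R$, where $R=\rho+(m-1)/m$. The edges at $v_1$ and the $\rho-1$ edges $v_2*$ form a spoke $R-1$ at $v_2$. With the edge $v_2v_3$ and the negative edge $v_3*$, they form a spoke $(R-1)/R-1=-1/R$ at $v_3$. Thus one band move gives the $2$-component unlink.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $Y_\Gamma$ bounds a rational homology ball $W$. Donaldson's theorem \cite{Do} says that a definite intersection form of a closed oriented smooth $4$-manifold is diagonalizable over $\Z$. The manifold $M_\Gamma\cup(-W)$ is negative definite with $b_2=n$, so $Q=AA^T$ for a square integer matrix $A$. If $\Gamma$ has no complementary legs, Theorem~\ref{t:list} and Lemma~\ref{l:AB} show that $\Ml_\Gamma$ is $\chi$-ribbon.

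Otherwise we use Lemma~\ref{l:compl}, and it suffices to show that $\Ml_{\Gamma'}$ is $\chi$-ribbon. If $\Gamma\in\cL$, then $\Gamma'$ is a single vertex with $1\le a\leq3$. Since $Y_{\Gamma'}$ bounds a rational homology ball, $a$ is a square. So $a=1$ and $\Ml_{\Gamma'}$ is the unknot. This settles $\cL$. If $\Gamma\in\wp$, then $\Gamma'\in\cL$, and the case just settled applies.

The converse is standard (compare \cite{Li1,Le1}). Push $\Sigma$ into $D^4$ so that the radius has no local maxima in its interior. The double branched cover $W$ then has handles of index at most $2$, and $\chi(W)=2-\chi(\Sigma)=1$. The finite group $H_1(Y_\Gamma)$ surjects onto $H_1(W)$, so $b_1(W)=0$, and hence $b_2(W)=0$.
\end{proof}

\section{Columns and their potentials}\label{s:pot}

From now on $\Gamma$ and $A$ satisfy the hypotheses of Theorem~\ref{t:list}. In particular, \emph{there are no complementary legs}. A \textbf{column} is a column of $A$, regarded as a function on the vertices. We are free to change its sign. The \textbf{potential} of a column $c$ is $h_c:=Q^{-1}c$. The equations $AA^T=Q$ and $A^TQ^{-1}A=\mathrm{Id}$ read
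\begin{equation}\label{e:on}
\sum_c cc^T=Q,\qquad h_c\cdot c=1,\qquad h_c\cdot c'=0\quad(c'\neq c).
\end{equation}

\begin{lem}\label{l:branch}
If $Qf$ vanishes on a branch $C$ at $v$, and $v'\in C$ is adjacent to $v$, then $f(v')=\theta(C)f(v)$. The function $g_v:=Q^{-1}\delta_v$ is positive and strictly decreasing along every path leaving $v$. Moreover $1/g_v(v)=a_v-\sum\theta(C)$, summed over all branches at $v$.
\end{lem}
\begin{proof}
The first claim follows from $(Qf)(v')=0$ by induction on the size of $C$. Inserting it in $(Qg_v)(v)=1$ gives the formula for $g_v(v)$, which is positive. The rest follows from $0<\theta<1$.
\end{proof}

So $Q^{-1}$ has positive entries, and by \eqref{e:on} \emph{at most one column is nonnegative}. We call a column $\delta_u-\delta_w$ a \textbf{difference}, a column $\delta_x+\delta_y$ a \textbf{sum}, and a column $\delta_u+\delta_w-\delta_b$ a \textbf{triangle}. In each such expression the vertices are distinct.

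We view $\Gamma$ as a topological tree, with closed and open segments $[u,w]$ and $(u,w)$, and we extend functions linearly over the edges.

\begin{lem}\label{l:diff}
Let $c=\delta_u-\delta_w$ be a difference, with potential $h$.
\begin{enumerate}
\item The vertices $u,w$ are not adjacent. The function $h$ vanishes at exactly one point $z$ of $[u,w]$, and $z\in(u,w)$. We call $z$ the \textbf{node} of $c$. The function $h$ is positive on the component of $\Gamma-z$ containing $u$, negative on the one containing $w$, and zero on the third one if $z$ is the center.
\item If $\delta_{u'}-\delta_{w'}$ is another difference, then $\{u,w\}\cap\{u',w'\}=\emptyset$ and $z\notin(u',w')$. In particular, distinct differences have distinct nodes.
\item No node lies strictly between two noncentral nodes.
\item There are at most $\ell$ differences.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma~\ref{l:branch}, $h=g_u-g_w$ strictly decreases from $u$ to $w$. By the symmetry of $Q^{-1}$ we have $h(u)=g_u(u)-g_u(w)>0$, and likewise $h(w)<0$. Along a path leaving $[u,w]$, the function $h$ either vanishes identically or keeps its sign and strictly decreases in absolute value. This gives the signs. It also shows that $h$ attains its maximum only at $u$ and its minimum only at $w$.

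If $u,w$ were adjacent, $(Qh)(u)=1$ would read
\[
\Bigl(a_u-1-\sum\theta(C)\Bigr)h(u)+\bigl(h(u)-h(w)\bigr)=1,
\]
where $C$ runs over the other $d_u-1$ branches at $u$. This is impossible, because the first term is positive and $h(u)-h(w)=h\cdot c=1$.

(2) By \eqref{e:on}, $h(u')=h(w')$. So neither $u'$ nor $w'$ is an extremum of $h$, and they do not lie in different components of $\Gamma-z$.

(3) Suppose that $z$ lies strictly between the noncentral nodes of $c_i=\delta_{u_i}-\delta_{w_i}$, $i=1,2$. By (2), the segments $[u_i,w_i]$ lie in the closures $B_i$ of two different components of $\Gamma-z$. The potential $h_{c_1}$ vanishes only at its node, so its absolute value strictly decreases as we move from $z$ into $B_2$. Since $h_{c_1}(u_2)=h_{c_1}(w_2)$, the set $B_2-z$ must contain the center. By symmetry so does $B_1-z$, which is absurd.

(4) By (3), no segment contains three noncentral nodes. This settles $\ell=2$. If $\ell=3$, three noncentral nodes must lie in the three different components of the complement of the center. Any fourth node would then contradict (3).
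\end{proof}

Call a bivalent vertex \textbf{balanced} if the ratios of its two branches add up to $1$. As there are no complementary legs, this can happen only when $\ell=3$.

\begin{lem}\label{l:bal}
If $b$ is the center or is balanced, then at most one difference has a potential vanishing at $b$.
\end{lem}
\begin{proof}
The node of such a difference is $b$ or the center. So if there are two, then $b$ is balanced, the center is a node, and $b$ is the node of some $c=\delta_u-\delta_w$. By Lemma~\ref{l:diff}(2) the center is not in $(u,w)$. Choose the sign of $c$ so that $w$ is the end of $[u,w]$ nearer to the center.

We have $g_b(u)-g_b(w)=h_c(b)=0$ and $g_b(b)=1/(a_b-1)$. Choose $\lambda$ so that $f:=\lambda g_b-h_c$ vanishes at $u$. Then $f(w)=h_c(u)-h_c(w)=1$, and
\[
Qf=(a_b-1)f(b)\,\delta_b-\delta_u+\delta_w .
\]
By Lemma~\ref{l:branch}, $f$ vanishes beyond $u$. So this equation at $u$ says that $f=1$ at the next vertex of $[u,w]$. At the successive vertices of $(u,w)$, all bivalent, it shows that $f$ is an integer at every vertex of $[u,w]$. At $w$ it then shows that the ratios of the branches at $w$ not containing $u$ add up to an integer. But these are either a single branch or two legs at the center, and both cases are impossible.
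\end{proof}

An \textbf{ear} is a triangle $\delta_u+\delta_w-\delta_b$ such that $u$ and $w$ are both adjacent to $b$.

\begin{lem}\label{l:ear}
If there is an ear, then there is no sum and there are at most two differences.
\end{lem}
\begin{proof}
Let $c_0=\delta_u+\delta_w-\delta_b$ be an ear, with potential $h$. Let $\theta_0$ be the ratio of the third branch at $b$, or $0$ if there is none. The equations $h\cdot c_0=1$ and $(Qh)(b)=-1$ read
\[
h(u)+h(w)-h(b)=1,\qquad(a_b-\theta_0)h(b)-h(u)-h(w)=-1 .
\]
Since $a_b-\theta_0>1$, we get $h(b)=0$ and $h(u)+h(w)=1$. The equations $(Qh)(u)=(Qh)(w)=1$ now say that $h(u)$ and $h(w)$ are the ratios of the branches at $b$ containing $u$ and $w$. There are no complementary legs, so $b$ is not the center, and it is balanced. By Lemma~\ref{l:branch}, $h$ is positive away from $b$, so it is not orthogonal to any sum.

Next, $Q\delta_b=(a_b-1)\delta_b-c_0$. Pairing with $h_c$ gives $c(b)=(a_b-1)h_c(b)$ for every difference $c$. At most one difference has $c(b)\neq0$, by Lemma~\ref{l:diff}(2), and at most one has $h_c(b)=0$, by Lemma~\ref{l:bal}.
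\end{proof}

\begin{lem}\label{l:tight}
No set $U$ of vertices with $2\leq|U|<n$ contains the supports of $|U|$ columns.
\end{lem}
\begin{proof}
Suppose that $J$ is such a set of columns. They span the functions supported in $U$, so the potentials of all other columns vanish on $U$. Fix $x\in U$ and put $f:=\sum_{c\in J}c(x)h_c$. The same sum over all columns is $\delta_x$, so $f=\delta_x$ on $U$. Moreover, $Qf$ is integer valued and vanishes outside $U$.

Thus for $v\notin U$ the number $f(v)$ is the average of the values of $f$ at the neighbors of $v$ and of $a_v-d_v$ zeros. By the maximum principle, $f=0$ on the components of $\Gamma-U$ not adjacent to $x$. Likewise $0<f<1$ on a component adjacent both to $x$ and to another $y\in U$. In that case $-1<(Qf)(y)<0$, which is impossible. (Here $\Gamma-U$ is the subgraph spanned by the vertices outside $U$.)

As $x$ was arbitrary, every component of $\Gamma-U$ is a branch at a vertex of $U$. Choose $x$ to be such a vertex. Since $(Qf)(x)\in\Z$, the ratios of the branches at $x$ disjoint from $U$ add up to an integer, so there are at least two of these branches. A third branch meets $U$. Hence $x$ is the center and has two complementary legs, a contradiction.
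\end{proof}

\section{Determination of the columns}\label{s:col}

For a column $c$ put $t(c):=c\cdot c$ and $k(c):=\sum_vc(v)$, and choose its sign so that $k(c)\geq0$. Put $\nu(c):=\frac12\bigl(t(c)-k(c)^2\bigr)-1$. The diagonal entries, the total sum and the row sums of $\sum cc^T=Q$ give
\begin{align}
\textstyle\sum_c\,(t(c)-3)&=I(\Gamma),\label{e:I}\\
\textstyle\sum_c\,\nu(c)&=-1,\label{e:nu}\\
\textstyle\sum_c\,c(v)\bigl(c(v)-k(c)\bigr)&=d_v .\label{e:val}
\end{align}
Reducing the last identity modulo $2$, we get
\begin{equation}\label{e:par}
d_v\equiv\sum_{k(c)\text{ even}}c(v)\pmod 2 .
\end{equation}
The possibilities with $t\leq5$ are the following.
\[
\begin{array}{c|c|cc|cc|ccc|ccc}
t&1&2&2&3&3&4&4&4&5&5&5\\
k&1&0&2&1&3&0&2&4&1&3&5\\ \hline
\nu&-1&0&-2&0&-4&1&-1&-7&1&-3&-11
\end{array}
\]
Differences, sums and triangles are the columns with $(t,k)=(2,0)$, $(2,2)$ and $(3,1)$ respectively.

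\begin{prop}\label{p:col}
There are no ears, and the columns other than triangles are either
\begin{itemize}
\item[(I)] three differences and one column $\delta_p+\delta_q+\delta_r-\delta_s$; or
\item[(II)] at least $\ell-1$ differences, one sum $\delta_x+\delta_y$, and one column $Z=\delta_p+\delta_q-\delta_r-\delta_s$.
\end{itemize}
In both cases $p,q,r,s$ are distinct.
\end{prop}
\begin{proof}
By Lemma~\ref{l:ear}, each of (I) and (II) excludes ears. Let $D\leq\ell$ be the number of differences. Call a column \emph{long} if $t\geq4$, and let $e$ be the sum of $t-3$ over the long columns. Recall that at most one column is nonnegative.

\smallskip
\textbf{First case:} \emph{some column is $\delta_b$.} Then $g_b(b)=1$, so the ratios of the branches at $b$ add up to an integer. Hence $b$ is the center or is balanced, and $\ell=3$. All other potentials vanish at $b$, so $D\leq1$ by Lemma~\ref{l:bal}. Now \eqref{e:I} gives $e=I(\Gamma)+D+2\leq1$, and \eqref{e:nu} rules out a column with $t=4$. So the only possible column with $k$ even is a single difference. This contradicts \eqref{e:par}, because four vertices have odd valence.

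\smallskip
\textbf{Second case:} \emph{there is neither a column $\delta_b$ nor a sum.} Then $e=I(\Gamma)+D\leq1$. By \eqref{e:nu} and the table, there is a long column with $(t,k)=(4,2)$ and no column with $(t,k)=(3,3)$. Hence $e=1$ and $D=\ell$.

The long column is not of the form $2\delta_b$. Otherwise each of the $\ell$ distinct nodes would be $b$ or the center, and these are at most $\ell-1$ points. So it is $\delta_p+\delta_q+\delta_r-\delta_s$. It contributes $3$ to \eqref{e:val} at $s$, and the other contributions are nonnegative. Thus $\ell=3$ and (I) holds.

\smallskip
\textbf{Third case:} \emph{there is a sum $\delta_x+\delta_y$.} Then
\[
e=I(\Gamma)+D+1\leq D+2-\ell\leq2 .
\]
By \eqref{e:nu}, the values of $\nu$ on the long columns add up to $1$. These values are odd, so there is exactly one long column, and it has $(t,k)=(4,0)$ or $(5,1)$. The first possibility gives (II).

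Suppose that $(t,k)=(5,1)$, so that $D=\ell$. The potential $h$ of each difference satisfies $h(x)=-h(y)$, so every noncentral node lies in $(x,y)$. By Lemma~\ref{l:diff}(3) there are exactly two noncentral nodes $z,z'$. If $\ell=3$, the center is the third node, and so it is not in $[z,z']$. Let $z$ be the node of $\delta_u-\delta_w$. Since $z\in(u,w)$ and $z'\notin(u,w)$, one of $u,w$ lies in $[z,z']\subset(x,y)$. This vertex is bivalent, and $\delta_u-\delta_w$ is the only column with $k$ even which is nonzero there. This contradicts \eqref{e:par}.
\end{proof}

\section{Proof of Theorem~\ref{t:list}}\label{s:proof}

\noindent\textbf{Trails. }
By Proposition~\ref{p:col}, all entries of $A$ are $0$ or $\pm1$. A \textbf{pair} of a column is a two-element subset of its support. It is \textbf{like} or \textbf{unlike} according as the two entries are equal or opposite. Pairs of different columns are regarded as different objects. A triangle has one like pair, its \textbf{base}, and two unlike pairs, its \textbf{sides}.

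For $v\neq v'$, the entry $Q_{vv'}$ is the number of like pairs on $\{v,v'\}$ minus the number of unlike ones. We may therefore fix a matching of each like pair with an unlike pair on the same vertices. The unmatched unlike pairs correspond bijectively to the edges of $\Gamma$, and we call them \textbf{edges}. An unlike pair matched with a like pair of a column other than a triangle is a \textbf{gap}. Every remaining unlike pair is matched with the base of a triangle. There are exactly three gaps: $pq,qr,pr$ in case (I), and $pq,rs,xy$ in case (II).

A \textbf{root} is an unlike pair of a column other than a triangle. Regard a root as a walk with one step. Whenever a step is matched with the base of a triangle, \textbf{use} that triangle: replace the step by the two sides. A triangle can be reached only from the one pair matched with its base. So no triangle is used twice, whether from one root or from two, and the process stops. The resulting walk is the \textbf{trail} of the root. Each step which occurs during the process has a trail as well, namely the part of the walk which replaces it. Trails consist of edges and gaps, and no edge or gap occurs twice in the trails of the roots.

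\begin{lem}\label{l:trail}
\leavevmode
\begin{enumerate}
\item A step whose trail has no gap is an edge. In particular, the trail of (the pair of) a difference contains a gap.
\item The edges and gaps lying on no trail form a cycle modulo $2$. If every gap lies on a trail, then so does every edge, and every triangle is used.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise both sides of the last triangle used to form the trail would be edges, and that triangle would be an ear. The second claim follows from Lemma~\ref{l:diff}(1).

(2) The base of an unused triangle is matched with a side of an unused triangle. Add the boundaries of the unused triangles modulo $2$ and cancel these matched pairs. What remains are the edges and gaps lying on no trail, and there are as many of them as there are unused triangles. If they are all edges, there are none, because $\Gamma$ is a tree.
\end{proof}

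\noindent\textbf{Strips. }
A \textbf{strip on $vv'$} is a set of columns of one of two kinds:
\begin{itemize}
\item a difference whose trail has $vv'$ as its only gap, together with the triangles used to form that trail;
\item the sum, together with the triangles used to form the trail of a step $vv'$, provided that $xy$ is the only gap on that trail.
\end{itemize}
The edges of the strip are those of the trail. In both cases they form two paths in $\Gamma$, possibly of length zero, starting at $v$ and at $v'$.

\begin{lem}\label{l:strip}
Let $K$ be a subtree of $\Gamma$. Suppose that the columns are partitioned into a set $J$ of columns supported in $K$ and some strips on pairs of vertices of $K$. Suppose also that the edge sets of these strips partition the edges outside $K$. Give $K$ the weights $-\sum_{c\in J}c(v)^2$. Then $\Gamma$ is obtained from $K$ by decorating the pair of each strip by a positive rational number.
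\end{lem}
\begin{proof}
The paths of the strips start in $K$ and share no edges with $K$ or with each other. As $\Gamma$ is a tree, they never return to $K$ and are disjoint outside $K$. So they form legs, and a vertex outside $K$ occurs only in the columns of its own strip.

Consider a strip on $vv'$ with $j$ triangles. It has $j+1$ columns, supported on $j+2$ vertices. Choose a function $f\neq0$, supported on these vertices and orthogonal to these columns. Let $S$ be the sum of $cc^T$ over the strip, so that $Sf=0$. At the vertices of the two legs of the strip, the rows of $S$ are those of $Q$. Pairs matched within the strip cancel in $S$. Hence its only nonzero off-diagonal entries are $-1$ at the edges of the strip and $S_{vv'}=\pm1$.

Let $\theta,\theta'$ be the ratios of the two legs, taken to be $0$ for an empty leg. Put $\xi:=S_{vv}-\theta>0$ and $\xi':=S_{v'v'}-\theta'>0$. The contribution of the strip to $\Gamma$ is precisely to attach $\xi$ at $v$ and $\xi'$ at $v'$. By Lemma~\ref{l:branch}, $f(v)$ and $f(v')$ are not both zero, and
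\[
\xi f(v)+S_{vv'}f(v')=0,\qquad S_{vv'}f(v)+\xi'f(v')=0 .
\]
Therefore $\xi\xi'=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:list}]
Suppose first that Proposition~\ref{p:col}(I) holds. By Lemma~\ref{l:trail}, the trails of the three differences contain one gap each, the roots $sp,sq,sr$ are edges, and every triangle is used. Apply Lemma~\ref{l:strip} to the tree formed by these three edges. The strips are on $pq$, $qr$ and $pr$, so nothing is attached at $s$. This gives $a_s=1$, a contradiction.

Hence (II) holds. We claim that \emph{the gap $xy$ lies on the trail of a root of $Z$}. Start at this gap. As long as the current pair is a side of a triangle, pass to the pair matched with the base of that triangle. Stop upon reaching a root or a side of a triangle already visited, and let $j$ be the number of triangles visited. Each of them adds at most one vertex to the supports of the sum and of the earlier triangles, and this vertex lies in its base.

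If we stop at a difference, then the sum, the triangles and the difference are $j+2$ columns supported on at most $j+2$ vertices. If we stop at a triangle already visited, then the last triangle added no vertex, and we have $j+1$ columns supported on at most $j+1$ vertices. Since $Z$ is not among these columns, there are fewer than $n$ of them, and both cases contradict Lemma~\ref{l:tight}. So we stop at a root of $Z$, which proves the claim.

The trail of each difference therefore contains $pq$ or $rs$, and there are one or two differences.

\smallskip
\textbf{First case:} \emph{two differences.} They give strips on $pq$ and on $rs$. Up to renaming, $xy$ lies on the trail of the root $pr$, which gives a strip on $pr$. By Lemma~\ref{l:trail}, the other roots $ps,sq,qr$ are edges and every triangle is used. Lemma~\ref{l:strip}, applied to the chain $p,s,q,r$ with $J=\{Z\}$, gives (A).

\smallskip
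\textbf{Second case:} \emph{one difference.} Then $\ell=2$, by Proposition~\ref{p:col}. Up to changing the sign of $Z$, the trail of the difference contains $pq$. The trails of the four roots of $Z$ form a closed walk $\Omega$, which passes through $p,r,q,s$ in this order and contains the gap $xy$.

The gap $rs$ also lies on $\Omega$. Otherwise, removing $xy$ from $\Omega$ leaves a path in $\Gamma$ through $p,q,r,s$, so no two of these vertices can be joined by edges outside $\Omega$. But if $rs$ lies on the trail of the difference, the part of that trail between $pq$ and $rs$ joins two of them in this way. If $rs$ lies on no trail, then $r$ and $s$ are joined in this way by Lemma~\ref{l:trail}(2). Thus $\Omega$ has exactly two gaps. In particular, the difference gives a strip on $pq$, and every triangle is used.

Removing the gaps from $\Omega$ leaves two paths in $\Gamma$ with no common edge. They have at most one common vertex, so one of $r,s$, say $r$, is visited only once by $\Omega$. Up to exchanging $p$ and $q$, the gap $sr$ is then the last step of the trail from $p$ to $r$. The triangles used at this end of the trail are
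\[
\delta_{b_{i-1}}+\delta_r-\delta_{b_i}\qquad(1\leq i\leq m-1),
\]
for some $m\geq2$, where $b_0=p$ and $b_{m-1}=s$. Let $J$ consist of these triangles and $Z$. The walk $\Omega$ is made of the gap $sr$ and the trails of the steps
\[
rq,\quad qs,\quad sb_0,\quad b_0b_1,\quad\dots,\quad b_{m-2}b_{m-1}.
\]
One of these steps has $xy$ on its trail and so carries a strip. The others are distinct edges, by Lemma~\ref{l:trail}(1). The last $m$ steps form a closed walk, so the step carrying the strip is among them. The remaining $m+1$ edges form a subtree $K$, whose $m+2$ vertices $r,q,b_0,\dots,b_{m-1}$ are therefore distinct.

Since $\Gamma$ is linear, $s$ meets at most two edges. So the step carrying the strip is one of the two steps of the closed walk at $s$. Hence $K$ is a chain $v_1=r$, $v_2=q$, $v_3=s,\dots,v_{m+2}$ with $p\in\{v_4,v_{m+2}\}$, and the strips are on $v_2p$ and on $v_3v_{m+2}$. The columns in $J$ give $K$ the string $(m,1,2,\dots,2)$, and Lemma~\ref{l:strip} applies. Finally, no leg is added at $v_2$ because $\Gamma$ is linear, so the number attached there is an integer. This is (B).
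\end{proof}

\end{document}
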